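\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,txfonts}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\bf\Large The Sharp Matrix $\mathcal A_p$ Exponent of\\
the Bochner--Riesz Operator at the Critical Index
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B15; Secondary 42B20, 47A30.\endgraf
{\it Key words and phrases.} Bochner--Riesz operator, critical index,
matrix weight, sharp exponent, Cantor set.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
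\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $\mathcal B$ be the Bochner--Riesz operator of order $\frac{n-1}2$
on $\mathbb R^n$, $n\ge2$. We show that, for $p\in(1,\infty)$ and
$m\times m$ matrix weights $W$ with $m\ge2$, the optimal exponent of
$[W]_{\mathcal A_p}$ in the bound for $\mathcal B$ on $L^p(W)$ is
\[
\max\left\{1,\ \frac1{p-1},\ \frac1p+\min\left\{1,\frac1{p-1}\right\}\right\}.
\]
The upper and the lower bounds agree up to constants if $p=2$,
$p<\frac{1+\sqrt5}2$, or $p>\frac{3+\sqrt5}2$, and up to the cube of a
logarithm otherwise. The exponent is $\frac32$ for $p=2$. For every
other $p$ it is strictly smaller than the sharp exponent for
Calder\'on--Zygmund operators.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

All functions in this article live on $\mathbb R^n$ with $n\ge2$.

The \emph{Bochner--Riesz operator at the critical index} is the Fourier multiplier
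\[
\mathcal Bf(x):=\frac1{(2\pi)^n}\int_{\mathbb R^n}
(1-|\xi|^2)_+^{\frac{n-1}2}\widehat f(\xi)e^{\ii(x,\xi)}\,d\xi .
\]
Its kernel $K$ is real, even, and bounded. The asymptotics of the Bessel
function $J_{n-1/2}$ (see \cite[Chapter IX]{Stein}) give a constant $c_n>0$ such that
\begin{equation}\label{eq:kernel}
K(x)=c_n\frac{\cos(|x|-\frac{n\pi}2)}{|x|^n}+O(|x|^{-n-1}),\qquad |x|\ge1.
\end{equation}
Thus $K$ has the size of a Calder\'on--Zygmund kernel, but not its smoothness.

In 1988, Christ \cite{Christ} proved that $\mathcal B$ is of weak type $(1,1)$.
Shi and Sun \cite{SS} showed that it is bounded on $L^p(w)$ for all
$p\in(1,\infty)$ and all Muckenhoupt weights $w\in A_p$ (see also \cite{DR}),
and Vargas \cite{Vargas} obtained the weighted endpoint estimate.
For Calder\'on--Zygmund operators, the optimal exponent of $[w]_{A_p}$ is
$\max\{1,\frac1{p-1}\}$ by the theorem of Hyt\"onen \cite{Hyt}.
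Benea et al. \cite{BBL} pointed out that the corresponding question for
$\mathcal B$ was open. Conde-Alonso et al. \cite{CCDO} then found a sparse
bound for $\mathcal B$, from which Li et al. \cite{LPRR} derived the exponent
$p':=\frac p{p-1}$. For the related class of rough homogeneous singular
integrals, Honz\'ik and Lerner \cite{HL} have recently shown that the optimal
scalar exponent at $p=2$ is $\frac32$.

Matrix Muckenhoupt weights go back to Treil and Volberg \cite{TV,Volberg}.
By a \emph{matrix weight} we mean a locally integrable function $W$ whose values
are positive definite $m\times m$ matrices almost everywhere. We write
$\|f\|_{L^p(W)}:=\|W^{\frac1p}f\|_{L^p}$ for $\mathbb C^m$-valued $f$ and,
following Roudenko \cite{Rou},
\begin{equation}\label{eq:Ap}
[W]_{\mathcal A_p}:=\sup_{\mathrm{cube}\ Q}\fint_Q\left[\fint_Q
\left\|W^{\frac1p}(x)W^{-\frac1p}(y)\right\|^{p'}dy\right]^{\frac p{p'}}dx .
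\end{equation}
For Calder\'on--Zygmund operators, Nazarov et al. \cite{NPTV} ($p=2$) and
Cruz-Uribe et al. \cite{CIM} (all $p$) obtained the upper bound with exponent
\begin{equation}\label{eq:CZ}
1+\frac1{p(p-1)}.
\end{equation}
The matrix $\mathcal A_p$ conjecture predicted the scalar exponent instead.
It was disproved for the Hilbert transform by Domelevo et al. \cite{DPTV} ($p=2$)
and by Jiao et al. \cite{JQWX} (all $p$), who showed that \eqref{eq:CZ} is sharp.
Bu et al. \cite{BYY} proved the same for every non-degenerate convolution
Calder\'on--Zygmund operator when $m\ge3$.

For $\mathcal B$, Laukkarinen \cite{Lau} established the convex body version of
the sparse bound in \cite{CCDO}. Together with the weighted estimates of Muller
and Rivera-R\'ios \cite{MR}, it yields the exponent
\begin{equation}\label{eq:old}
1+\frac1{p(p-1)}+\min\left\{1,\frac1{p-1}\right\},
\end{equation}
which is $\frac52$ for $p=2$. This leaves the \emph{problem} of finding the
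optimal matrix exponent of $\mathcal B$, and of deciding whether it agrees with
\eqref{eq:CZ}.

We determine this exponent for all $p$. Let $\varphi:=\frac{1+\sqrt5}2$, so that
$\varphi'=\varphi^2=\frac{3+\sqrt5}2$, and put
\[
\alpha_p:=\max\left\{1,\frac1{p-1},\frac1p+\min\left\{1,\frac1{p-1}\right\}\right\}
=\begin{cases}
\frac1{p-1}&\text{if }1<p\le\varphi,\\
1+\frac1p&\text{if }\varphi\le p\le2,\\
\frac1p+\frac1{p-1}&\text{if }2\le p\le\varphi^2,\\
1&\text{if }\varphi^2\le p<\infty.
\end{cases}
\]
Let $\beta_p:=3$ if $p\in[\varphi,2)\cup(2,\varphi^2]$, and $\beta_p:=0$ otherwise.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $m\ge2$, and $p\in(1,\infty)$. Then there is a constant
$C=C(n,m,p)$ such that, for all $t\in[1,\infty)$,
\begin{equation}\label{eq:main}
C^{-1}t^{\alpha_p}\le\sup_{[W]_{\mathcal A_p}\le t}
\|\mathcal B\|_{L^p(W)\to L^p(W)}\le Ct^{\alpha_p}[\log(e+t)]^{\beta_p},
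\end{equation}
where $W$ runs over the $m\times m$ matrix weights.
The upper bound is also valid for $m=1$.
\end{theorem}

\begin{corollary}\label{cor}
Let $m\ge2$. The conjectured bound
$\|\mathcal B\|_{L^p(W)\to L^p(W)}\lesssim[W]_{\mathcal A_p}^{\max\{1,\frac1{p-1}\}}$
holds if $p\in(1,\varphi)\cup(\varphi^2,\infty)$ and fails if $p\in(\varphi,\varphi^2)$.
Moreover, $\alpha_p$ is strictly smaller than \eqref{eq:CZ} for every $p\ne2$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} improves \eqref{eq:old}, and also the scalar exponent
$p'$, for every $p$. Two points are not settled here. We do not know whether the
logarithm in \eqref{eq:main} can be removed when $\beta_p=3$. Also, for $m=1$
and $p\in(\varphi,\varphi^2)$ we obtain only the upper bound, and we do not
claim that it is optimal.
\end{remark}

To prove the upper bound, let $p\ge2$ and $b:=t^{\frac1{p-1}}$.
Each dyadic piece of $\mathcal B$ has norm $O(t^{\frac1p})$, and about $t$ pieces
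matter. For $p=2$ nothing more is needed. For $p>2$ we use that the dual weight
has reverse H\"older exponent $1+c/b$, so that only moments of order about $b$
of sums of spherical waves have to be controlled. These moments are negligible
if the sources of the waves branch at many more than $b$ scales
(Lemma \ref{lem:tree}). Each point therefore sees only about $b$ branching scales.
Up to small losses, a square function estimate bounds their contribution by
$t^{\frac1p}b$. At the other scales, the relevant parts of the input have bounded
overlap, and the contribution is linear in $t$. For the lower bound, we place a
Cantor set so that, on it, $K$ does not oscillate and behaves like an odd kernel.

The weight in the lower bound is a finite version of the triangular Cantor-type
weight of Bu et al. \cite{BYY}, and we test it as they do; triangular weights were
used earlier to encode commutators by Gillespie et al. \cite{GPTV}. The Cantor set of
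\cite{BYY} lies on a line. Ours has parabolic transversal displacements, which
adjust the phase in \eqref{eq:kernel} and make $m=2$ sufficient although $K$ is
even. The upper bound does not use sparse domination. It borrows the Riesz product
proof of Rudin's inequality \cite{Rudin}, the random grids of Nazarov et al.
\cite{NTV}, the heavy--light decomposition of trees \cite{ST}, and the binary
splitting of Rademacher and Menshov. Lemma \ref{lem:tree} is in the spirit of
Chang's theorem on large spectra \cite{Chang}.

Section \ref{sec2} contains all the proofs. Subsection \ref{sec:single} treats
one scale, and Subsection \ref{sec:moments} contains the unweighted moment
estimates. In Subsection \ref{sec:block} we apply them to blocks of scales.
The examples are built in Subsection \ref{sec:cantor}, and
Subsection \ref{sec:final} assembles Theorem \ref{thm:main} and Corollary \ref{cor}.

We close the introduction with notation. We write $A\lesssim B$ if $A\le CB$ with
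$C$ depending only on $n$, $m$, and $p$, and $A\sim B$ if $A\lesssim B\lesssim A$.
Cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, and
$\|F\|_{Q,r}:=(\fint_Q|F|^r)^{\frac1r}$, with the operator norm in place of
$|\cdot|$ for matrices. The total variation of a measure $\nu$ is $\|\nu\|$, and
$e_1,\ldots,e_n$ is the standard basis of $\mathbb R^n$.

\section{Proof of Theorem \ref{thm:main}}\label{sec2}

The first three subsections concern the upper bound. In them, $p\in[2,\infty)$,
$m\ge1$, and $[W]_{\mathcal A_p}\le t$, where $t$ exceeds a large constant
depending on $n$, $m$, and $p$. We put
\[
U:=W^{\frac1p},\quad V:=W^{-\frac1p},\quad b:=t^{\frac1{p-1}}\le t,\quad
\|T\|_W:=\|T\|_{L^p(W)\to L^p(W)}=\|UTV\|_{L^p\to L^p}.
\]
The fourth subsection, on lower bounds, is independent of these three.

\subsection{Reducing Operators and Single-Scale Estimates}\label{sec:single}

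For each cube $Q$ there are positive definite matrices $U_Q$ and $V_Q$, the
reducing operators (see \cite{Gold}), such that, for every vector or matrix $A$,
\begin{equation}\label{eq:red}
\|U_QA\|\sim\|UA\|_{Q,p}\quad\text{and}\quad\|V_QA\|\sim\|VA\|_{Q,p'}.
\end{equation}
Applying \eqref{eq:red} twice in \eqref{eq:Ap}, we find that
\begin{equation}\label{eq:UV}
\sup_Q\|U_QV_Q\|^p\sim[W]_{\mathcal A_p}.
\end{equation}
Let $e\ne0$. From $|U(x)e|\le\|U(x)V(y)\|\,|U(y)e|$ we get
$[|Ue|^p]_{A_p}\le t$. Exchanging $U$ and $V$ and using \eqref{eq:UV}, we get
$[|Ve|^{p'}]_{A_{p'}}\lesssim b$. The sharp reverse H\"older inequality
\cite{HP} states that $\|w\|_{Q,1+\epsilon}\le2\|w\|_{Q,1}$ for a scalar weight
$w\in A_r$ and $\epsilon\le c(n,r)/[w]_{A_r}$. Applying it with the columns of
$U_Q^{-1}$ and $V_Q^{-1}$ as $e$, we obtain $c_1>0$ such that
\begin{equation}\label{eq:RH}
\|UU_Q^{-1}\|_{Q,\,p+c_1/t}+\|VV_Q^{-1}\|_{Q,\,p'+c_1/b}\lesssim1.
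\end{equation}

Fix a non-negative $\psi\in C_c^\infty((\frac12,2))$ with
$\sum_{j\in\mathbb Z}\psi(2^{-j}r)=1$ for $r>0$. For $j\ge1$, let
$a_j(x):=|x|^{-n}\psi(2^{-j}|x|)$, and let $T_j$ be the convolution with
$K_j(x):=e^{\ii|x|}a_j(x)$.

\begin{lemma}\label{lem:single}
\begin{enumerate}[{\rm(i)}]
\item If the kernel of $T$ is bounded by $r^{-n}\one_{\{|x-y|\le r\}}$ for some
$r>0$, then $\|T\|_W\lesssim t^{\frac1p}$.
\item There is $c_2>0$ such that $\|T_j\|_W\lesssim t^{\frac1p}2^{-c_2j/t}$ for all $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Tile $\mathbb R^n$ by cubes $Q$ of side $r$. For $x\in Q$,
\[
|UTVf(x)|\lesssim\|U(x)V(\cdot)\|_{3Q,p'}\|f\|_{3Q,p}.
\]
Integrate the $p$-th power over $Q$, use \eqref{eq:Ap}, and sum over $Q$.

(ii) Write $\widehat{K_j}(\xi)$ in polar coordinates. For $|\xi|\ge\frac12$ use the
decay of the Fourier transform of the spherical measure, and for $|\xi|<\frac12$
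integrate by parts in the radial variable. This gives
$\|\widehat{K_j}\|_{L^\infty}\lesssim2^{-j/2}$. As $\|K_j\|_{L^1}\lesssim1$, it follows
that $\|T_j\|_{L^p\to L^p}\lesssim2^{-j/p}$.
Let $Q_0$ be a dyadic cube of side $2^j$ and $Q:=5Q_0$. Interpolating with
$\|T_j(\one_QF)\|_{L^\infty}\lesssim\|F\|_{Q,1}$, we obtain, for $\delta\in(0,1)$,
\[
\|T_j(\one_QF)\|_{Q,\frac p\delta}\lesssim2^{-\delta j/p}\|F\|_{Q,r},\qquad
\frac1r:=\frac1p+\frac{1-\delta}{p'}.
\]
We apply this to $F:=V_Q^{-1}Vf$. By H\"older's inequality,
\[
\|UT_j(\one_QVf)\|_{Q,p}\lesssim2^{-\delta j/p}\,
\|UU_Q^{-1}\|_{Q,\frac p{1-\delta}}\|U_QV_Q\|\,
\|V_Q^{-1}V\|_{Q,\frac{p'}{1-\delta}}\|f\|_{Q,p}.
\]
Take $\delta:=c/t$ with $c$ small and use \eqref{eq:UV} and \eqref{eq:RH}.
Since $T_j(Vf)=T_j(\one_QVf)$ on $Q_0$, summation over $Q_0$ proves (ii).
\end{proof}

By \eqref{eq:kernel}, $K=c\sum_jK_j+\overline c\sum_j\overline{K_j}+O((1+|x|)^{-n-1})$
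for a constant $c$. Lemma \ref{lem:single}(i) applies to the dyadic pieces of the
remainder. Complex conjugation replaces $W$ by $\overline W$, which has the same
characteristic. Hence
\begin{equation}\label{eq:reduce}
\|\mathcal B\|_W\lesssim t^{\frac1p}+\bigg\|\sum_{j\ge1}T_j\bigg\|_W
+\bigg\|\sum_{j\ge1}T_j\bigg\|_{\overline W}.
\end{equation}

\subsection{Moments of Sums of Spherical Waves}\label{sec:moments}

No matrix weight appears in this subsection. Let $s\ge1$ and $I\ge40$ be integers and
\[
D:=2^s,\qquad J:=sI,\qquad L:=\lfloor I/20\rfloor,\qquad
\mathcal J:=\mathbb Z\cap[J,s(I+L)).
\]
Then $\mathcal J\subset[J,\frac{21}{20}J]$. We assume that $J$ exceeds a large
dimensional constant. Let $\Omega$ be a cube of side $2^{3J/4}$ with center $y_\Omega$.
For $j\in\mathcal J$ and a complex measure $\nu$, define
\[
\Gamma_j:=\{x:\ 2^{j-1}\le|x-y_\Omega|\le2^{j+1}\},\qquad
S\nu(y):=\int e^{-\ii|x-y|}\,d\nu(x),
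\]
and
\[
\zeta_j(x):=\left(\frac{x-y_\Omega}{|x-y_\Omega|},\frac{2^j}{|x-y_\Omega|}\right)
\in\mathbb R^{n+1}.
\]
Note that
\begin{equation}\label{eq:bilip}
|\zeta_j(x)-\zeta_j(x')|\sim2^{-j}|x-x'|\qquad\text{for }x,x'\in\Gamma_j.
\end{equation}

\begin{lemma}\label{lem:phase}
Let $\Psi(y):=\sum_{k=1}^r\epsilon_k|x_k-y|$, where $r\ge1$ and $\epsilon_k\in\{-1,1\}$.
\begin{enumerate}[{\rm(i)}]
\item If $x_k\in\Gamma_{j_k}$, where the $j_k\in\mathcal J$ are distinct and congruent
modulo $4$, then $|\fint_\Omega e^{\ii\Psi}|\lesssim2^{-J/5}$.
\item If all $x_k$ lie in one $\Gamma_j$, $r\le J$, and
$|\sum_k\epsilon_k\zeta_j(x_k)|\ge2^{-J/10}$, then $|\fint_\Omega e^{\ii\Psi}|\lesssim2^{-J/10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $\nabla_y|x-y|=-\frac{x-y}{|x-y|}$ and $\Delta_y|x-y|=\frac{n-1}{|x-y|}$.
We also use van der Corput's lemma \cite[Chapter VIII]{Stein}: if a real function
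satisfies $|\phi''|\ge\lambda$ on an interval, then the integral of $e^{\ii\phi}$ over
that interval is $O(\lambda^{-1/2})$.

(i) Let $j:=\min_kj_k$. Then $|\Delta\Psi(y_\Omega)|\ge(\frac12-\frac2{15})2^{-j}$, while
$|\nabla^3\Psi|\lesssim2^{-2j}$ on $\Omega$. So, for some $l$, we have
$|\partial_l^2\Psi|\gtrsim2^{-j}$ on all of $\Omega$. Integrating first in $y_l$ gives
the bound $C2^{j/2-3J/4}\le C2^{-J/5}$.

(ii) By assumption, $|\nabla\Psi(y_\Omega)|+2^j|\Delta\Psi(y_\Omega)|\gtrsim2^{-J/10}$.
The functions $\nabla\Psi$ and $2^j\nabla^2\Psi$ vary by $O(J2^{-J/4})$ on $\Omega$.
Hence there is $l$ such that either $|\partial_l^2\Psi|\gtrsim2^{-j-J/10}$ on $\Omega$, or
$|\partial_l\Psi|\gtrsim2^{-J/10}$ on $\Omega$. In the first case the average is
$O(2^{j/2+J/20-3J/4})$. In the second case we integrate by parts in $y_l$ and use
$|\partial_l^2\Psi|\lesssim J2^{-J}$, which gives $O(2^{J/10-3J/4}+J2^{J/5-J})$.
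Both bounds are $O(2^{-J/10})$.
\end{proof}

The first part of Lemma \ref{lem:phase} yields an inequality of Rudin type.

\begin{lemma}\label{lem:rudin}
Let $q\ge1$, and let $\nu_j$ be a complex measure on $\Gamma_j$ for each $j\in\mathcal J$. Then
\[
\bigg\|\sum_{j\in\mathcal J}S\nu_j\bigg\|_{\Omega,2q}\lesssim q^{\frac1p}
\bigg(\sum_{j\in\mathcal J}\|\nu_j\|^{p'}\bigg)^{\frac1{p'}}.
\]
\end{lemma}

\begin{proof}
We may keep only the indices in one residue class modulo $4$ for which
$\mu_j:=\|\nu_j\|>0$. First let $p=2$ and $\sum_j\mu_j^2=1$, and put
$X_j:=\operatorname{Re}S\nu_j$. For $\lambda\in\mathbb R$, convexity gives
\[
e^{\lambda X_j}\le\cosh(\lambda\mu_j)+\frac{X_j}{\mu_j}\sinh(\lambda\mu_j).
\]
Multiply over $j$ and expand. By Lemma \ref{lem:phase}(i), every non-empty product of
distinct factors $X_j/\mu_j$ has average $O(2^{-J/5})$ on $\Omega$. Moreover,
$|\lambda|\sum_j\mu_j\le|\lambda|\sqrt J\le\frac J{10}+\frac52\lambda^2$. Therefore
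\[
\fint_\Omega e^{\lambda\sum_jX_j}\le e^{\lambda^2/2}+C2^{-J/5}e^{|\lambda|\sum_j\mu_j}
\lesssim e^{3\lambda^2}.
\]
Thus $\|\sum_jX_j\|_{\Omega,2q}\lesssim\sqrt q$. The imaginary parts are treated in the same way.

For $p>2$, normalize $\sum_j\mu_j^{p'}=1$. The indices with $\mu_j>q^{-1/p'}$ contribute at
most the sum of their masses, which is at most $q^{1/p}$. By the case $p=2$, the other
indices contribute at most $C\sqrt q\,(q^{-(2-p')/p'})^{1/2}=Cq^{1/p}$.
\end{proof}

To exploit the second part of Lemma \ref{lem:phase}, we need an elementary
probabilistic fact. Let $\xi_1,\ldots,\xi_r$ be independent random variables with finite
ranges, and suppose that each possible value of each $\xi_k$ carries a \emph{label}.
Let $\kappa\ge2$ and $h:=2r\kappa^2$. Call the index $k$ \emph{split} if each label of
$\xi_k$ has probability at most $1-\frac1h$. Otherwise exactly one label has larger
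probability, and we call $k$ \emph{light} when $\xi_k$ does not take this label.
Let $N_1$ be the number of split indices and $N_2$ the (random) number of light ones.

\begin{lemma}\label{lem:code}
Let $\mathcal A$ be a set of $r$-tuples of values. Assume that, whenever two elements of
$\mathcal A$ differ in only one coordinate, their values in that coordinate have the same
label. Then
\[
\mathbb E\big[\one_{\mathcal A}\,e^{N_1/(4h)}\big]\le1\quad\text{and}\quad
\mathbb E\big[\one_{\mathcal A}\,\kappa^{N_2}\big]\le1.
\]
\end{lemma}

\begin{proof}
For a split index, the labels can be divided into two classes, each of probability at
least $\frac1{2h}$. Indeed, as the first class take one label of probability at least
$\frac1{2h}$ if there is one, and otherwise collect labels until this value is reached.
So $\xi_k$ can be generated as follows. With probability $\frac1h$, we sample one value
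from each class and choose between them by a fair coin. With the remaining probability,
we sample from a suitable other law. If some coin is used, then, given everything else,
at most one of its outcomes leads to $\mathcal A$. Since $N_1\le h$, it follows that
\[
\mathbb P(\mathcal A)\le\tfrac12\big(1+e^{-N_1/h}\big)\le e^{-N_1/(4h)}.
\]

For the second inequality, consider the indices $k$ that are light with a positive
probability $\eta_k$, so that $\eta_k<\frac1h$. Put $o_k:=\eta_k/(1-\eta_k)$ and
$o:=\sum_ko_k\le2r/h=\kappa^{-2}$. Let $u_\Lambda$ be the conditional probability of
$\mathcal A$ given that the set of light indices is $\Lambda$. Resampling only the $k$-th
coordinate shows that $u_\emptyset+u_{\{k\}}\le1$. Hence
\begin{align*}
\mathbb E\big[\one_{\mathcal A}\kappa^{N_2}\big]
&=\prod_k\frac1{1+o_k}\sum_\Lambda u_\Lambda\prod_{k\in\Lambda}\kappa o_k\\
&\le\frac1{1+o}\bigg[u_\emptyset+(1-u_\emptyset)\kappa o+\sum_{d\ge2}\frac{(\kappa o)^d}{d!}\bigg]
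\le\frac{1+\kappa^2o^2}{1+o}\le1.\qedhere
\end{align*}
\end{proof}

Now fix a translate of the standard system of half-open $D$-adic cubes. Let
$\mathcal D_i$ be its cubes of side $D^i$, and let $P_i(x)\in\mathcal D_i$ be the one containing
$x$. We say that $x$ is \emph{good} if
\[
\operatorname{dist}(x,\partial P_i(x))\ge D^{i-\frac12}\qquad\text{for }I-1\le i\le I+L+1.
\]
If the translation is uniformly distributed in $[0,D^{I+L+1})^n$, then
\begin{equation}\label{eq:bad}
\mathbb P(x\text{ is not good})\le2n(L+3)D^{-\frac12}\qquad\text{for every }x.
\end{equation}

Let $q\ge1$ be an integer, $\kappa\ge2$, $\theta\in(0,1)$, and
\[
h:=4q\kappa^2,\qquad H_1:=8h\log\frac1\theta,\qquad H_2:=\frac{2\log(1/\theta)}{\log\kappa}.
\]
Let $I<v\le I+L$ and $R\in\mathcal D_{v+1}$, and let $\omega_R$ be a finite measure on $R$
with a positive density. For $x\in R$ and $I-1\le i\le v$, \emph{step $i$} of $x$ is the passage
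from $P_{i+1}(x)$ to $P_i(x)$. It is \emph{split} if every child of $P_{i+1}(x)$ has measure at
most $(1-\frac1h)\omega_R(P_{i+1}(x))$. Otherwise exactly one child has larger measure.
The step is then \emph{heavy} if $P_i(x)$ is this child, and \emph{light} if it is not. Define
\[
E_R:=\{x\in R\text{ good}:\ x\text{ has at least }H_1\text{ split steps or at least }H_2
\text{ light steps}\}.
\]

\begin{lemma}\label{lem:tree}
Assume that $2q\le J$, that $2^{-J/10}\le\theta^{2q}$, and that $D/q^2$ exceeds a large
dimensional constant. If $j\in\mathcal J$ and $|\nu|\le\one_{E_R\cap\Gamma_j}\omega_R$, then
$\|S\nu\|_{\Omega,2q}\lesssim\theta\,\omega_R(R)$.
\end{lemma}

\begin{proof}
Normalize $\omega_R(R)=1$. We may replace $E_R$ by one of four subsets $E$, on which, among
the steps of one fixed parity, either always at least $H_1/2$ are split or always at least
$H_2/2$ are light. Let $x_1,\ldots,x_{2q}$ be independent with law $\omega_R$, and let
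$\mathcal E$ be the event that all $x_k$ lie in $E\cap\Gamma_j$ and
\[
\bigg|\sum_{k\le q}\zeta_j(x_k)-\sum_{k>q}\zeta_j(x_k)\bigg|<2^{-J/10}.
\]
Expanding $|S\nu|^{2q}$ and applying Lemma \ref{lem:phase}(ii), we get
$\|S\nu\|_{\Omega,2q}^{2q}\le\mathbb P(\mathcal E)+C\theta^{2q}$.
It remains to show that $\mathbb P(\mathcal E)\le\theta^{2q}$.

For $I-1\le i\le v$, let $\mathcal A_i$ be the set of all tuples $(P_{i-1}(x_k))_k$ with
$(x_k)_k\in\mathcal E$. Label each cube of $\mathcal D_{i-1}$ by its parent. We claim that
$\mathcal A_i$ satisfies the hypothesis of Lemma \ref{lem:code}. Suppose that
$(x'_l)_l,(x''_l)_l\in\mathcal E$ and $P_{i-1}(x_l')=P_{i-1}(x_l'')$ for all $l\ne k$.
Subtracting the two defining inequalities and using \eqref{eq:bilip}, we obtain
\[
|x_k'-x_k''|\lesssim2^{j-J/10}+qD^{i-1}\lesssim qD^{i-1},
\]
because $j-\frac J{10}\le\frac{19}{20}J\le s(I-2)$. Thus $|x_k'-x_k''|<D^{i-\frac12}$.
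Since $x'_k$ is good, $P_i(x_k')=P_i(x_k'')$, as claimed.

Let $\mathcal F_i$ be the $\sigma$-algebra generated by $(P_i(x_k))_k$. Let $N_{1,i}$ and
$N_{2,i}$ be the numbers of those $k$ for which step $i$ of $x_k$ is split and light,
respectively. According to the type of $E$, put
\[
M_i:=\one_{\mathcal A_i}e^{N_{1,i}/(4h)}\quad\text{or}\quad
M_i:=\one_{\mathcal A_i}\kappa^{N_{2,i}},
\]
where the indicator is evaluated at $(P_{i-1}(x_k))_k$. Then $M_i$ is
$\mathcal F_{i-1}$-measurable. The $x_k$ remain independent given $\mathcal F_{i+1}$, so
Lemma \ref{lem:code} with $r=2q$ gives $\mathbb E[M_i\,|\,\mathcal F_{i+1}]\le1$.
Consequently, the product of the $M_i$ over the steps of the chosen parity has expectation at
most $1$. On $\mathcal E$, this product is at least $e^{qH_1/(4h)}=\theta^{-2q}$ in the first
case, and at least $\kappa^{qH_2}=\theta^{-2q}$ in the second.
Hence $\mathbb P(\mathcal E)\le\theta^{2q}$.
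\end{proof}

\subsection{Weighted Estimates for Blocks of Scales}\label{sec:block}

We return to $W$ and choose the parameters of Subsection \ref{sec:moments}.
By H\"older's inequality and \eqref{eq:RH}, there is an integer $q\sim b$ such that,
for all cubes $\Omega$ and vector functions $F$,
\begin{equation}\label{eq:q}
\|VF\|_{\Omega,p'}\lesssim\|V_\Omega F\|_{\Omega,2q}.
\end{equation}
Let $\theta:=t^{-10p}$, $s:=\lceil4\log_2t\rceil$, and $\kappa\in[2,t]$, and assume that
$J=sI$ satisfies
\begin{equation}\label{eq:J}
C_0b\log t\le J\le t^{\frac32}.
\end{equation}
If the constant $C_0$ is large enough, then $I\ge40$, the numerical assumptions of
Lemma \ref{lem:tree} hold, and the probability in \eqref{eq:bad} is at most $\frac12$. We take
\[
d\omega_R:=\one_R\|UU_R^{-1}\|^p\,dx\qquad\text{and}\qquad
E^v:=\bigcup_{R\in\mathcal D_{v+1}}E_R .
\]

\begin{lemma}\label{lem:weighted}
For all $f\in L^p$ and every translate of the $D$-adic system:
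\begin{enumerate}[{\rm(i)}]
\item $\sum_{j\in\mathcal J}\|UT_jVf\|_{L^p}^p\lesssim tb\,\|f\|_{L^p}^p$;
\item $\|\one_{E^v}UT_jVf\|_{L^p}\lesssim t^{-9}\|f\|_{L^p}$ whenever $I<v\le I+L$,
$j\in\mathcal J$, and $D^{v+1}\le2^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tile $\mathbb R^n$ by cubes $\Omega$ of side $2^{3J/4}$. Let $\widetilde T_j$ have the kernel
$e^{\ii|x-y|}a_j(x-y_\Omega)$ for $y\in\Omega$. By Lemma \ref{lem:single}(i),
$\|T_j-\widetilde T_j\|_W\lesssim t^{\frac1p}2^{-J/4}\le t^{-9}$. So it suffices to treat
$\widetilde T_j$, which we do by duality. On $\Omega$ we have
$\widetilde T_j^*F=S(a_j(\cdot-y_\Omega)F\,dx)$, and the lemmas of
Subsection \ref{sec:moments} apply to each coordinate.

Given $j$ and $\Omega$, let $Q:=9Q_0$, where $Q_0$ is the dyadic cube of side $2^j$ containing
$y_\Omega$. Then $Q$ contains $\Omega$ and every cube of side at most $2^j$ that meets $\Gamma_j$.
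For fixed $Q_0$, \eqref{eq:red} and \eqref{eq:UV} give
\[
\sum_{y_\Omega\in Q_0}|\Omega|\,\|V_\Omega U_Q\|^{p'}\lesssim\int_Q\|VU_Q\|^{p'}
\lesssim t^{\frac{p'}p}|Q|.
\]
Therefore, for each $j$ and $g\in L^{p'}$,
\begin{equation}\label{eq:sum}
\sum_\Omega|\Omega|\,\|V_\Omega U_Q\|^{p'}\|g\|_{Q,p'}^{p'}
\lesssim t^{\frac{p'}p}\|g\|_{L^{p'}}^{p'}.
\end{equation}

(i) Let $g_j\in L^{p'}$. By H\"older's inequality and \eqref{eq:red}, the measure
$a_j(\cdot-y_\Omega)V_\Omega Ug_j\,dx$ has total variation at most
$C\|V_\Omega U_Q\|\,\|g_j\|_{Q,p'}$. Applying \eqref{eq:q}, Lemma \ref{lem:rudin}, and
\eqref{eq:sum} in turn, we obtain
\[
\bigg\|\sum_{j\in\mathcal J}V\widetilde T_j^*Ug_j\bigg\|_{L^{p'}}^{p'}
\lesssim\sum_\Omega|\Omega|\bigg\|\sum_{j\in\mathcal J}\widetilde T_j^*(V_\Omega Ug_j)
\bigg\|_{\Omega,2q}^{p'}
\lesssim(qt)^{\frac{p'}p}\sum_{j\in\mathcal J}\|g_j\|_{L^{p'}}^{p'}.
\]
This is the dual form of (i).

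(ii) By \eqref{eq:q} and \eqref{eq:sum}, it is enough to prove that, for $g$ supported in $E^v$,
\begin{equation}\label{eq:local}
\big\|\widetilde T_j^*(U_Q^{-1}Ug)\big\|_{\Omega,2q}\lesssim\theta^{\frac1p}\|g\|_{Q,p'}.
\end{equation}
Normalize $\|g\|_{Q,p'}=1$ and put $w:=\|UU_Q^{-1}\|$, so that $|U_Q^{-1}Ug|\le w|g|$.
On the set where $|g|>\theta^{-1/p'}w^{p-1}$, we have $w|g|\le\theta^{1/p}|g|^{p'}$.
This part of $g$ contributes $O(\theta^{1/p})$ by the size of the kernel.
On the complementary set, and for $x\in R\in\mathcal D_{v+1}$,
\[
w(x)|g(x)|\le\theta^{-\frac1{p'}}w(x)^p
\le\theta^{-\frac1{p'}}\|U_RU_Q^{-1}\|^p\,\|U(x)U_R^{-1}\|^p.
\]
We apply Lemma \ref{lem:tree} to each $R$ that meets $\Gamma_j$. These cubes lie in $Q$, and
$\|U_RU_Q^{-1}\|^p\omega_R(R)\sim\int_Rw^p$ by \eqref{eq:red}. So the second part of $g$
contributes at most
\[
C\theta^{1-\frac1{p'}}2^{-jn}\int_Qw^p\lesssim\theta^{\frac1p}.
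\]
This proves \eqref{eq:local}, and (ii) follows because $\theta^{1/p}=t^{-10}$.
\end{proof}

We next consider the scales at which nothing branches. The \emph{level} of $j\in\mathcal J$ is
$i(j):=\lfloor j/s\rfloor\in[I,I+L)$. A \emph{window} is a set
$\mathcal I=\mathbb Z\cap[v-2^\sigma,v)$, where $\sigma\ge0$ is an integer, $I<v\le I+L$, and
$2^\sigma$ divides $v-I$. For such a window and $i(j)\in\mathcal I$, let $X_{\mathcal I,j}$ be the
set of good points $x\notin E^v$ whose steps $i(j)-1$, $i(j)$, and $i(j)+1$ are all heavy.
Here the steps are classified relative to $R=P_{v+1}(x)$. Let
\[
Y_{\mathcal I,j}:=\{y:\ 2^{j-1}<|x-y|<2^{j+1}\text{ for some }x\in X_{\mathcal I,j}\}.
\]

\begin{lemma}\label{lem:overlap}
For every window $\mathcal I$, we have $\sum_{i(j)\in\mathcal I}\one_{Y_{\mathcal I,j}}\le9(H_2+3)$.
\end{lemma}

\begin{proof}
Fix $y$. For each $j$ with $y\in Y_{\mathcal I,j}$, choose a corresponding
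$x_j\in X_{\mathcal I,j}$, and write $i:=i(j)$. We have $\frac12D^i<|x_j-y|<D^{i+1}$ and $x_j$ is
good. Hence $y\in P_{i+2}(x_j)$ and $y\notin P_{i-1}(x_j)$. In particular, all $x_j$ lie in
$R:=P_{v+1}(y)$. The points $y$ and $x_j$ part at one of the steps $i-1$, $i$, $i+1$.
That step is heavy for $x_j$, so it is light for $y$.

Let $j_0$ be the smallest of these $j$, and $i_0:=i(j_0)$. The steps of $y$ with index at least
$i_0+2$ are steps of $x_{j_0}$, which has fewer than $H_2$ light steps. Thus $y$ has at most
$H_2+3$ light steps with index at least $i_0-1$. It follows that at most $3(H_2+3)$ levels occur.

Finally, suppose that $j<j'$ both occur and have the same level $i$. Then $x_j$ and $x_{j'}$ both
start from $P_{i+2}(y)$ and take three heavy steps. So they lie in the same cube of
$\mathcal D_{i-1}$, and $|x_j-x_{j'}|\le2^j$. This gives $2^{j'-1}<2^{j+1}+2^j$, that is,
$j'\le j+2$. Each level therefore occurs at most three times.
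\end{proof}

\begin{proposition}\label{prop:block}
Let $p\in(2,\infty)$ and $\kappa\in[2,t]$, and let $J$ satisfy \eqref{eq:J}. Then
\[
\bigg\|\sum_{j\in\mathcal J}T_j\bigg\|_W\lesssim\kappa^2t^{\frac1p}b\,(\log t)^{\frac3{p'}}
+\left(\frac{\log t}{\log\kappa}\right)^{\frac1p}t^{\frac1p}J^{\frac1{p'}}2^{-c_2J/t}.
\]
\end{proposition}

\begin{proof}
Let $\|f\|_{L^p}=1$, $F_j:=|UT_jVf|$, and $F:=\sum_{j\in\mathcal J}F_j$. By \eqref{eq:bad} and
Fubini's theorem, we can choose the translation so that the good points carry at least half of
$\int F^p$.

Let $x$ be good. Let $d$ be the largest integer in $[I,I+L]$ such that $x\notin E^v$ for all $v$
with $I<v\le d$. By the binary expansion of $d-I$, the set $\mathbb Z\cap[I,d)$ is a disjoint
union of windows of distinct lengths. There are $O(\log t)$ of them, and $x\notin E^v$ for each of
their right endpoints $v$. We divide $\mathcal J$ into three classes.
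\begin{enumerate}[(a)]
\item The indices with $i(j)\ge d+2$. For these, $x\in E^{d+1}$ and $D^{d+2}\le2^j$.
\item The indices with $i(j)$ in one of the above windows $\mathcal I$ and $x\in X_{\mathcal I,j}$.
\item All other indices. They have level $d$ or $d+1$, or their level is within $1$ of a split or
light step of $x$, classified relative to the window containing that level.
\end{enumerate}
Each window contributes at most $3s(H_1+H_2)$ indices to (c). So (c) has at most
$H:=C\kappa^2b(\log t)^3$ elements. H\"older's inequality now gives, at every good point,
\begin{align*}
F\le{}&\sum_{j\in\mathcal J}\sum_{v:\,D^{v+1}\le2^j}\one_{E^v}F_j
+\sum_{2^\sigma\le L}(s2^\sigma)^{\frac1{p'}}
\bigg(\sum_{\#\mathcal I=2^\sigma}\sum_{i(j)\in\mathcal I}\one_{X_{\mathcal I,j}}F_j^p\bigg)^{\frac1p}\\
&+H^{\frac1{p'}}\bigg(\sum_{j\in\mathcal J}F_j^p\bigg)^{\frac1p}.
\end{align*}

The first sum has at most $t^3$ terms, so its $L^p$ norm is $O(1)$ by Lemma \ref{lem:weighted}(ii).
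By Lemma \ref{lem:weighted}(i), the last term has norm at most
$CH^{1/p'}(tb)^{1/p}\lesssim\kappa^2t^{1/p}b(\log t)^{3/p'}$.

For the middle term, note that $F_j=|UT_jV(f\one_{Y_{\mathcal I,j}})|$ on $X_{\mathcal I,j}$, by the
support of $K_j$. Lemmas \ref{lem:single}(ii) and \ref{lem:overlap} thus give, for each window,
\[
\sum_{i(j)\in\mathcal I}\int_{X_{\mathcal I,j}}F_j^p
\lesssim t\,2^{-pc_2J/t}\sum_{i(j)\in\mathcal I}\int_{Y_{\mathcal I,j}}|f|^p
\lesssim t\,2^{-pc_2J/t}\,\frac{\log t}{\log\kappa}.
\]
There are at most $L2^{-\sigma}$ windows of length $2^\sigma$. Since $\frac1{p'}>\frac1p$,
\[
\sum_{2^\sigma\le L}(s2^\sigma)^{\frac1{p'}}(L2^{-\sigma})^{\frac1p}
\lesssim(sL)^{\frac1{p'}}\le J^{\frac1{p'}}.
\]
Adding the three estimates proves Proposition \ref{prop:block}.
\end{proof}

\subsection{Parabolic Cantor Sets and Triangular Matrix Weights}\label{sec:cantor}

In this subsection $p\in(1,\infty)$ is arbitrary. Let $M$ be a large integer depending only on $n$,
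and let $N\ge1$ be an integer. For $j\ge0$, put
\[
r_j:=2\pi M^j,\qquad A_j:=(M^n/2)^j,\qquad \gamma_j:=r_je_1+\sqrt{(n+1)\pi r_j}\,e_2,
\]
and define the finite Cantor set
\[
\mathfrak C:=\bigg\{z=\sum_{j=1}^N\epsilon_j(z)\gamma_j:\ \epsilon_j(z)\in\{0,1\}\bigg\}.
\]
We say that $z,z'\in\mathfrak C$ \emph{separate at $j$} if $j$ is the largest index with
$\epsilon_j(z)\ne\epsilon_j(z')$. In this case $\frac12r_j\le|z-z'|\le2r_j$.

\begin{lemma}\label{lem:sign}
Let $z,z'\in\mathfrak C$ separate at $j$, and let $\varsigma:=\epsilon_j(z)-\epsilon_j(z')$.
If $|x-z+\frac\pi2e_1|<\frac1{10}$ and $|y-z'|<\frac1{10}$, then $\varsigma K(x-y)\gtrsim r_j^{-n}$.
\end{lemma}

\begin{proof}
The first coordinate $a$ of $\varsigma(z-z')$ belongs to $2\pi\mathbb Z$ and equals
$r_j[1+O(M^{-1})]$. The first coordinate of $\varsigma(x-y)$ is within $\frac15$ of
$a-\varsigma\frac\pi2$. The sum of the squares of its other coordinates is
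$(n+1)\pi r_j[1+O(M^{-1/2})]$. Expanding the square root, we find that
\[
|x-y|=a-\varsigma\frac\pi2+\frac{(n+1)\pi}2+\delta,\qquad
|\delta|\le\frac15+O(M^{-\frac12})\le\frac12 .
\]
Thus $\cos(|x-y|-\frac{n\pi}2)=\varsigma\cos\delta$, and the claim follows from \eqref{eq:kernel}
for large $M$.
\end{proof}

Let $\rho(x):=\operatorname{dist}(x,\mathfrak C)$, and let $z(x)$ be the first nearest point of
$\mathfrak C$ in some fixed ordering. For $r\ge0$, let $\iota(r)$ be the least $j\in\{0,\ldots,N\}$
with $r\le r_j$, and let $\iota(r):=N$ if $r>r_N$. Define
\[
u(x):=\begin{cases}1&\text{if }\iota(\rho(x))=0,\\
(NA_j)^{-1}&\text{if }\iota(\rho(x))=j\ge1,\end{cases}
\qquad\Phi(x):=\sum_{j=1}^NA_j\epsilon_j(z(x)).
\]

\begin{lemma}\label{lem:cubes}
Let $Q$ be a cube and $i:=\iota(\max\{\ell(Q),\operatorname{dist}(Q,\mathfrak C)\})$. Then
\[
\inf_Qu\gtrsim\frac1{NA_i},\qquad\sup_{x,y\in Q}|\Phi(x)-\Phi(y)|\lesssim A_i,
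\qquad\fint_Qu\lesssim\frac1{A_i}.
\]
\end{lemma}

\begin{proof}
The first two bounds are clear if $i=N$. If $i<N$, then $\rho\le(1+\sqrt n)r_i\le r_{i+1}$ on $Q$,
which gives the first bound. Also, $|z(x)-z(y)|<\frac12r_{i+1}$ for $x,y\in Q$. So the digits of
$z(x)$ with index larger than $i$ are constant on $Q$, which gives the second bound.

The third bound is clear if $i=0$ or if $\operatorname{dist}(Q,\mathfrak C)>r_{i-1}$.
Otherwise $\ell(Q)>r_{i-1}$, and so $|Q|\gtrsim r_i^n\sim2^iA_i$. For $j<i$, the set
$\{x\in Q:\rho(x)\le r_j\}$ is covered by $2^{i-j}$ balls of radius $3r_j$, one for each choice of
the digits with index $j+1,\ldots,i$. Its measure is therefore $O(2^iA_j)$. Hence
\[
\int_Qu\lesssim2^i+\sum_{j=1}^{i-1}\frac{2^i}N+\frac{|Q|}{NA_i}\lesssim\frac{|Q|}{A_i}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\tau:=\max\{N,N^{p-1}\}$ and, as in \cite{BYY}, let $W:=(G^*G)^{\frac p2}$ with the
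triangular matrix
\[
G:=\begin{pmatrix}u^{-1/p'}&0\\0&u^{1/p}\end{pmatrix}
\begin{pmatrix}1&0\\-\tau^{1/p}\Phi&1\end{pmatrix}.
\]
Then $[W]_{\mathcal A_p}\lesssim\tau$ and
$\|\mathcal B\|_{L^p(W)\to L^p(W)}\gtrsim\tau^{\frac1p}N=\tau^{\frac1p+\min\{1,\frac1{p-1}\}}$.
\end{proposition}

\begin{proof}
We have $|W^{1/p}e|=|Ge|$ for all $e\in\mathbb C^2$. So in \eqref{eq:Ap} we may use the matrix
$G(x)G(y)^{-1}$, whose non-zero entries are
\[
\left[\frac{u(y)}{u(x)}\right]^{\frac1{p'}},\qquad
\left[\frac{u(x)}{u(y)}\right]^{\frac1p},\qquad
\tau^{\frac1p}u(x)^{\frac1p}u(y)^{\frac1{p'}}[\Phi(y)-\Phi(x)].
\]
By Lemma \ref{lem:cubes}, they contribute $O(N^{p-1})$, $O(N)$, and $O(\tau)$, respectively.
Thus $[W]_{\mathcal A_p}\lesssim\tau$.

Let $Y:=\{y:\rho(y)<\frac1{10}\}$ and $X:=Y-\frac\pi2e_1$. Then $u=1$ on $X\cup Y$.
Take $f:=\one_Y\,(1,\tau^{1/p}\Phi)^{\mathsf T}$. Then $Gf=(\one_Y,0)^{\mathsf T}$, and hence
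$\|f\|_{L^p(W)}^p=|Y|=|X|$. For $x\in X$, the second coordinate of $G(x)\mathcal Bf(x)$ is
\[
-\tau^{\frac1p}\int_YK(x-y)[\Phi(x)-\Phi(y)]\,dy.
\]
The integrand vanishes if $z(y)=z(x)$. If $z(x)$ and $z(y)$ separate at $j$ with sign $\varsigma$,
then $\varsigma[\Phi(x)-\Phi(y)]\ge A_j-\sum_{k<j}A_k\ge\frac12A_j$. By Lemma \ref{lem:sign}, the
integrand is then at least $cr_j^{-n}A_j\sim2^{-j}$. Exactly $2^{j-1}$ points of $\mathfrak C$
separate from $z(x)$ at $j$. So each $j\in\{1,\ldots,N\}$ adds a fixed positive amount to the
integral, and $|G\mathcal Bf|\gtrsim\tau^{1/p}N$ on $X$. This gives the lower bound.
\end{proof}

The linear lower bound comes from the usual power weights.

\begin{lemma}\label{lem:power}
Let $w(x):=|x|^{-n+\frac1N}$ with $N$ large. Then $[w]_{A_p}\lesssim N$ and
$\|\mathcal B\|_{L^p(w)\to L^p(w)}\gtrsim N$.
\end{lemma}

\begin{proof}
We have $\fint_Qw\lesssim N\inf_Qw$ for all cubes $Q$, so $[w]_{A_p}\lesssim N$.
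Let $f(y):=\cos(|y|-\frac{n\pi}2)\one_{\{1<|y|<e^N\}}$. Then $\|f\|_{L^p(w)}^p\lesssim N$.
For $|x|<\frac1{10}$, \eqref{eq:kernel} gives
\[
\mathcal Bf(x)\ge c_n|\mathbb S^{n-1}|\int_1^{e^N}
\left[\cos^2\left(r-\frac{n\pi}2\right)-\frac1{10}\right]\frac{dr}r-C\gtrsim N.
\]
As $\int_{|x|<1/10}w\sim N$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The supremum in \eqref{eq:main} increases with $t$ and is at least
$\|\mathcal B\|_{L^p\to L^p}>0$. So we may assume that $t$ is large.

For $p\ge2$, the lower bound follows from Proposition \ref{prop:lower} and Lemma \ref{lem:power}.
In each of them we take the largest $N$ for which the upper estimate for the characteristic does
not exceed $t$. To get $m\times m$ weights, we use $\operatorname{diag}(W,I_{m-2})$ and $wI_m$,
where $I_k$ is the identity matrix of order $k$. This changes the characteristics by at most a
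constant factor. For the rest of the proof we distinguish three cases.

\emph{Case (1)} $p=2$. By \eqref{eq:reduce} and Lemma \ref{lem:single}(ii),
\[
\|\mathcal B\|_W\lesssim t^{\frac12}+t^{\frac12}\sum_{j\ge1}2^{-c_2j/t}\lesssim t^{\frac32}.
\]

\emph{Case (2)} $p\in(2,\infty)$. With $s$ and $C_0$ as in Subsection \ref{sec:block}, let
\[
I^{(0)}:=\left\lceil\frac{C_0b\log t}s\right\rceil,\qquad
I^{(k+1)}:=I^{(k)}+\left\lfloor\frac{I^{(k)}}{20}\right\rfloor,\qquad J_k:=sI^{(k)}.
\]
Then $J_{k+1}\ge\frac{41}{40}J_k$. By Lemma \ref{lem:single}(ii), the operators $T_j$ with $j<J_0$
contribute $O(t^{1/p}b\log t)$, and those with $j>t^{3/2}$ contribute $O(1)$. We apply
Proposition \ref{prop:block} to the $O(\log t)$ blocks $[J_k,J_{k+1})$ with $J_k\le t^{3/2}$.
Since the $J_k$ grow geometrically, $\sum_kJ_k^{1/p'}2^{-c_2J_k/t}\lesssim t^{1/p'}$.
Together with \eqref{eq:reduce}, this gives, for every $\kappa\in[2,t]$,
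\[
\|\mathcal B\|_W\lesssim\kappa^2\,t^{\frac1p+\frac1{p-1}}(\log t)^{1+\frac3{p'}}
+t\left(\frac{\log t}{\log\kappa}\right)^{\frac1p}.
\]
If $p\le\varphi^2$, then $\frac1{p'}\le\frac1\varphi<\frac23$, and the choice $\kappa=2$ gives
$\|\mathcal B\|_W\lesssim t^{\alpha_p}(\log t)^3$. If $p>\varphi^2$, then
$\epsilon:=\frac13(1-\frac1p-\frac1{p-1})$ is positive, and the choice $\kappa=t^\epsilon$ gives
$\|\mathcal B\|_W\lesssim t$.

\emph{Case (3)} $p\in(1,2)$. The map $W\mapsto W':=W^{1-p'}$ exchanges the roles of $(U,p)$ and
$(V,p')$. So \eqref{eq:UV}, which holds for every exponent in $(1,\infty)$, shows that
$[W']_{\mathcal A_{p'}}\sim[W]_{\mathcal A_p}^{1/(p-1)}$. Since $\mathcal B$ is self-adjoint,
\[
\|\mathcal B\|_{L^p(W)\to L^p(W)}=\|\mathcal B\|_{L^{p'}(W')\to L^{p'}(W')}.
\]
Moreover, $\alpha_p=\frac{\alpha_{p'}}{p-1}$ and $\beta_p=\beta_{p'}$. Both inequalities in
\eqref{eq:main} therefore follow from those for $p'$. Theorem \ref{thm:main} is proved.
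\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $p\notin[\varphi,\varphi^2]$, then $\alpha_p=\max\{1,\frac1{p-1}\}$ and $\beta_p=0$.
If $p\in(\varphi,\varphi^2)$, then $\alpha_p>\max\{1,\frac1{p-1}\}$. So the first assertion follows
from \eqref{eq:main}. For the second, write \eqref{eq:CZ} as $1+\frac1{p-1}-\frac1p$. This number
exceeds both $1$ and $\frac1{p-1}$. It exceeds $\frac1p+\frac1{p-1}$ when $p>2$, and it exceeds
$1+\frac1p$ when $p<2$.
\end{proof}

\end{document}
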